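\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ddb}{\sqrt{-1}\partial\overline\partial}
\newcommand{\K}{\mathcal K}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Near}{\mathcal R}
\newcommand{\ho}{\hat\omega}
\newcommand{\KE}{\omega_{KE}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Convergence of K\"ahler-Ricci flow]{An elementary proof of the convergence of K\"ahler-Ricci flow on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that on a K\"ahler-Einstein Fano manifold the K\"ahler-Ricci flow converges smoothly and exponentially from every initial metric in $2\pi c_1(M)$. It does not use Perelman's entropy or estimates, the Moser-Trudinger inequality, or the Bando-Mabuchi theorem. Combined with a uniqueness theorem of Chen and Sun, the method also gives Tian and Zhu's extension to limits with a different complex structure.
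\end{abstract}

\maketitle

\section{Introduction}

Our aim is to prove the following theorem with classical tools only.

\begin{theo}\label{th-1}
Let $(M,J)$ be a Fano manifold carrying a K\"ahler-Einstein metric $\KE\in2\pi c_1(M)$. For every K\"ahler metric $\omega\in 2\pi c_1(M)$ there is a $\sigma\in\Aut_0(M,J)$ such that the normalized K\"ahler-Ricci flow $\omega(t)$ starting from $\omega$ satisfies
$$\|\omega(t)-\sigma^*\KE\|_{C^k(M)}\le C_ke^{-\gamma t}\qquad\text{for all }k\ge0,\ t\ge 0.$$
The rate $\gamma>0$ depends only on $\KE$.
\end{theo}

The theorem goes back to an announcement of Perelman. Tian and Zhu approached it first through a Moser-Trudinger inequality \cite{TZ1}, and then through the $W$-functional and a deformation of the initial metric \cite{TZ2}. The second method was developed in \cite{TZZZ} and \cite{CSz}. The shortest account we know is that of Guo, Phong and Sturm \cite{GPS}. It quotes Perelman's estimates \cite{SeT}, the Moser-Trudinger inequality of Darvas and Rubinstein \cite{DR}, results from pluripotential theory, and the convergence criterion of \cite{PSSW}. The other proofs also rest on Perelman's estimates, as does \cite{JS}. Without these estimates, weak convergence was proved in \cite{BBEGZ} when the K-energy is proper. Very recently Klemyatin \cite{Kl} avoided them when $\Aut_0(M,J)$ has finite center and $\omega$ is invariant under a maximal compact subgroup, using the Moser-Trudinger inequality.

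The proof below needs no symmetry, and it uses neither Perelman's work nor the Moser-Trudinger inequality. Nor does it assume the uniqueness of K\"ahler-Einstein metrics or a lower bound for any energy; these come out at the end (Corollary \ref{cor-BM}). From the literature we take Cao's long time existence, Yau's solution of the Calabi conjecture, the Bochner formula, Pinsker's inequality, an integrability lemma from H\"ormander's book, and standard parabolic estimates on bounded time intervals.

The method also gives the second theorem of \cite{TZ2}. Here \emph{Cheeger-Gromov convergence} means $C^\infty$-convergence of Riemannian metrics after pulling back by diffeomorphisms of $M$.

\begin{theo}\label{th-2}
Let $(M,J)$ be a Fano manifold and $g_{KE}$ a K\"ahler-Einstein metric for some complex structure on $M$. If one K\"ahler-Ricci flow in $2\pi c_1(M,J)$ converges to $g_{KE}$ in the Cheeger-Gromov sense, then all of them do.
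\end{theo}

For this theorem, and only for it, we quote deeper results. One is the uniqueness theorem of Chen and Sun \cite{CSu}, which is also an input in \cite{TZ2}. The others are the basic facts on weak geodesics from \cite{Ch}, \cite{Be} and \cite{Da}.

As in \cite{TZ2}, we run the flow from every point of the segment joining $\KE$ to $\omega$, and as in \cite{CSz} we watch the distance to the orbit of $\KE$. The new point is the choice of distance: we compare the probability measures $e^{h}\omega^n/V$, where $h$ is the Ricci potential, in total variation. This distance is so weak that the speed of the flow is bounded by a monotone integral quantity, the $H$-functional. No pointwise bound for $h$ is then needed. Yet it is strong enough for a stability theorem, thanks to a barrier of Guedj and Zeriahi \cite{GZ}, who had suggested that smoothing should help in the study of the long time behavior. A flow on the boundary of the stable neighborhood has to move inwards at a definite speed, whereas a convergent flow is slow at a large time. So at a large time the flowed segment cannot meet that boundary.

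The paper is organized as follows. Section 2 reduces Theorem \ref{th-1} to a stability result, Proposition \ref{prop-stab}, and a non-crossing result, Theorem \ref{th-3}. Section 3 treats the $H$-functional, and Section 4 contains two short time estimates. Proposition \ref{prop-stab} and Theorem \ref{th-3} are proved in Sections 5 and 6, and Theorem \ref{th-2} in Section 7. The appendix, Section 8, proves an integral estimate used in Section 4.

\section{A continuity argument in a weak distance}

Let $n=\dim_{\mathbb C}M$, let $\K$ be the set of K\"ahler forms in $2\pi c_1(M)$, and let $V=\int_M\omega^n$ be their volume. We write $\omega_\phi=\omega+\ddb\phi$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. For $\omega\in\K$, we denote by $\omega(t)$ the solution of
\begin{equation}\label{krf}
\frac{\partial\omega(t)}{\partial t}=-\Ric(\omega(t))+\omega(t),\qquad\omega(0)=\omega .
\end{equation}
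It exists for all $t\ge0$ \cite{Ca}. The Ricci potential $h=h_\omega$ is defined by $\Ric(\omega)-\omega=\ddb h$ and $\int_Me^h\omega^n=V$. Thus $\omega$ determines two probability measures,
$$\rho_\omega=\omega^n/V,\qquad \mu_\omega=e^{h_\omega}\rho_\omega,$$
which agree exactly when $\omega$ is K\"ahler-Einstein. The definition of $h$ gives
\begin{equation}\label{mu}
\mu_{\omega_\phi}=\frac{e^{-\phi}\mu_\omega}{\int_Me^{-\phi}d\mu_\omega}.
\end{equation}

We use two distances on $\K$, both invariant under $\Aut(M,J)$:
$$\osc(\omega,\omega_\phi)=\max\phi-\min\phi,\qquad d(\omega,\omega')=\int_M|\mu_\omega-\mu_{\omega'}|.$$
Differentiating \eqref{mu} along $s\mapsto\omega_{s\phi}$ shows that $d\le\osc$.

Given a reference metric $\ho\in\K$ and a potential $\phi_0$ with $\omega=\ho_{\phi_0}$, we have $\omega(t)=\ho_{\phi(t)}$, where
\begin{equation}\label{ma}
\dot\phi=\log\frac{\ho_\phi^n}{\ho^n}+\phi-h_{\ho},\qquad\phi(0)=\phi_0 .
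\end{equation}
A subsolution $\psi$ of \eqref{ma} which starts below $\phi$ stays below it, by the maximum principle for $e^{-t}(\psi-\phi)$, and similarly for supersolutions. Since $\phi+ce^t$ is again a solution, it follows that
\begin{equation}\label{comp}
\osc(\omega(t),\omega'(t))\le e^t\osc(\omega,\omega').
\end{equation}

Suppose now that $\KE\in\K$ is K\"ahler-Einstein, and put
$$\Orb=\{\sigma^*\KE~|~\sigma\in\Aut_0(M,J)\}.$$
The following stability result is proved in Section 5.

\begin{prop}\label{prop-stab}
There are $\delta,L,\gamma>0$, depending only on $\KE$, such that every $\omega\in\K$ with $d(\omega,\Orb)\le\delta$ has the following properties:

(a) $\omega(t)$ converges to an element of $\Orb$, at the rate $e^{-\gamma t}$ in every $C^k$-norm;

(b) $d(\omega(L),\Orb)\le\delta/2$.
\end{prop}

Let $\omega\in\K$ be arbitrary, and consider the segment
$$\omega^s=(1-s)\KE+s\,\omega,\qquad 0\le s\le1 .$$
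For each $T$, the function $s\mapsto d(\omega^s(T),\Orb)$ vanishes at $s=0$, and it is continuous by \eqref{comp}. So Theorem \ref{th-1} is reduced to the next statement, which is proved in Section 6.

\begin{theo}\label{th-3}
If $T$ is large, then $d(\omega^s(T),\Orb)\ne\delta$ for all $s\in[0,1]$.
\end{theo}

\section{The $H$-functional}

No K\"ahler-Einstein metric is needed in this section or the next. We first recall a classical consequence of the Bochner formula (cf. \cite[Chapter 2]{Fu}).

\begin{lem}\label{lem-poin}
Let $\omega\in\K$ and $\mu=\mu_\omega$. If $f$ is smooth and $\int_Mf\,d\mu=0$, then
$$\int_M|f|^2d\mu\le\int_M|\overline\partial f|^2d\mu .$$
If equality holds, the vector field $g^{i\bar j}f_{\bar j}\partial_i$ is holomorphic.
\end{lem}

\begin{proof}
The operator $Pf=-\Delta f-g^{i\bar j}h_if_{\bar j}$ is self-adjoint on complex functions in $L^2(\mu)$, with quadratic form $\int_M|\overline\partial f|^2d\mu$. As $\Ric(\omega)-\ddb h=\omega$, the Bochner formula reads
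$$\int_M|Pf|^2d\mu=\int_M|\overline\nabla\,\overline\nabla f|^2d\mu+\int_M|\overline\partial f|^2d\mu .$$
So the nonzero eigenvalues are at least $1$, and $Pf=f$ forces $\overline\nabla\,\overline\nabla f=0$.
\end{proof}

The $H$-functional \cite{He} is the entropy of $\mu_\omega$ relative to $\rho_\omega$,
$$H(\omega)=\int_Mh_\omega\,d\mu_\omega\ge0 .$$
Pinsker's inequality says that
\begin{equation}\label{pinsker}
\int_M|\mu_\omega-\rho_\omega|\le\sqrt{2H(\omega)} .
\end{equation}
The Ding functional \cite{Di} is defined on $\K$ by
$$F(\ho_\phi)=-\log\int_Me^{-\phi}d\mu_{\ho}-\frac1{(n+1)V}\sum_{j=0}^n\int_M\phi\,\ho^j\wedge\ho_\phi^{n-j}.$$
Along a path of potentials its derivative is
\begin{equation}\label{dF}
\dot F=\int_M\dot\phi\,(d\mu_{\ho_\phi}-d\rho_{\ho_\phi}).
\end{equation}
Hence a change of $\ho$ only adds a constant to $F$, and
\begin{equation}\label{Flip}
|F(\omega)-F(\omega')|\le\osc(\omega,\omega').
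\end{equation}

Parts (a) and (b) of the next proposition are well known (cf. \cite{CSz}, \cite{Do}). For an earlier use of Pinsker's inequality along the flow, see \cite{BBEGZ}.

\begin{prop}\label{prop-H}
Put $\kappa(x)=2x+\sqrt{2x}$. For every $\omega\in\K$:

(a) $H(\omega(t))$ is nonincreasing;

(b) $t\,H(\omega(t))\le F(\omega)-F(\omega(t))$;

(c) $d(\omega,\omega(t))\le t\,\kappa(H(\omega))$.
\end{prop}

\begin{proof}
The flow is $\dot\omega=-\ddb h$, so its potentials can be chosen with velocity $-h$. Using \eqref{mu}, we find
$$\dot\mu=(h-H)\mu,\qquad\dot\rho=-(\Delta h)\rho,\qquad\dot h=\Delta h+h-H .$$
Therefore
$$\dot H=\int_M\big(\Delta h+(h-H)^2\big)d\mu=\int_M\big((h-H)^2-|\overline\partial h|^2\big)d\mu\le0$$
by Lemma \ref{lem-poin}. This is (a). Jensen's inequality gives $\int_Mh\,d\rho\le0$, so by \eqref{dF},
\begin{equation}\label{Fdot}
-\dot F=H-\int_Mh\,d\rho\ge H .
\end{equation}
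Integrating and using (a), we get (b). Finally, since $-h\le e^{-h}-1$,
$$\int_M|\dot\mu|=2\int_M(H-h)_+d\mu\le2H+2\int_M(e^{-h}-1)_+d\mu=2H+\int_M|\rho-\mu| .$$
Now (c) follows from \eqref{pinsker} and (a).
\end{proof}

\section{Estimates for K\"ahler potentials}

Fix a reference metric $\ho\in\K$. Choose $\Lambda\ge1$ such that the curvature of $\ho$ and $|h_{\ho}|$ are bounded by $\Lambda$, and such that every point is the center of a holomorphic chart $\{|z|<1\}$ in which
\begin{equation}\label{chart}
\Lambda^{-1}\ddb|z|^2\le\ho\le\Lambda\,\ddb|z|^2 .
\end{equation}
The constants in this section and in the appendix depend on $\ho$ only through $n$, $V$ and $\Lambda$. Note that these numbers control the diameter, the Sobolev constant and the lower bound of the Green function. This uniformity matters only in Section 7; for Theorem \ref{th-1} one simply takes $\ho=\KE$.

The first estimate is the usual smoothing of bounded potentials (cf. \cite{SoT}, \cite{GZ}). We include a proof.

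\begin{lem}\label{lem-smooth}
Let $T\ge1$, and let $\phi$ solve \eqref{ma} with $|\phi_0|\le1$. For $\frac12\le t\le T$ we have $C_T^{-1}\ho\le\omega(t)\le C_T\ho$, and the derivatives of order $k$ of $\omega(t)$ on the balls $\{|z|<\frac12\}$ are bounded by constants $C_{k,T}$.
\end{lem}

\begin{proof}
Comparison with functions of $t$ alone gives $|\phi|\le(1+\Lambda)e^T$. Let $\lambda_i$ be the eigenvalues of $\omega(t)$ with respect to $\ho$. Put $S=\sum\lambda_i^{-1}$, and let $w$ be either $S$ or $\sum\lambda_i$. With $\Box=\partial_t-\Delta_{\omega(t)}$, the parabolic Schwarz and Aubin-Yau inequalities \cite{SoW} state that
$$\Box\log w\le C_0S+1,$$
where $C_0$ depends only on $n$ and the curvature bound. Also,
$$\Box\phi=\dot\phi-n+S\ge\sum\log\lambda_i+S-C_T.$$
Take $A=C_0T+2$ and $Q=t\log w-A\phi$. Suppose that $Q$ attains its maximum over $M\times[0,T]$ at a positive time. At that point $\Box Q\ge0$. Since $\log w\le\log n+\sum|\log\lambda_i|$, this gives
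$$\sum_i\Big(\frac2{\lambda_i}+A\log\lambda_i-|\log\lambda_i|\Big)\le C_T .$$
Each summand is bounded below, and tends to $+\infty$ as $\lambda_i\to0$ or $\infty$. So $w\le C_T$ at that point. As $Q\le A$ at $t=0$, we have $Q\le C_T$ in any case, and hence $w\le e^{C_T/t}$ everywhere.

Thus $\omega(t)$ is uniformly equivalent to the Euclidean metric of each chart for $\frac14\le t\le T$. For a K\"ahler-Ricci flow, such a bound implies interior bounds for all derivatives (the Calabi or Evans-Krylov estimate, see \cite{ShW}).
\end{proof}

The second estimate says that the flow turns closeness for $d$ into closeness for $\osc$. The barrier is adapted from \cite[Lemma 2.9]{GZ}.

\begin{prop}\label{prop-eps}
For every $\epsilon>0$ there are $\delta>0$ and $\tau\in(0,\frac12]$ such that, for all $\omega\in\K$,
$$d(\omega,\ho)\le2\delta\quad\Longrightarrow\quad\osc(\omega(\tau),\ho)\le\epsilon .$$
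\end{prop}

\begin{proof}
Let $\tau\in(0,\frac12]$. The constants $C$ below do not depend on $\tau$. Write $\omega=\ho_{\phi_0}$ with $\max\phi_0=0$. By Proposition \ref{prop-int}, if $\delta$ is small in terms of $\tau$, then
\begin{equation}\label{Lp}
\int_Me^{-2(n+1)\phi_0/\tau}d\mu_{\ho}\le C .
\end{equation}
By Yau's theorem \cite{Ya}, there are a smooth K\"ahler potential $v$ and a constant $c$ with
$$\ho_v^n=c\,e^{-2\phi_0/\tau+h_{\ho}}\,\ho^n,\qquad\max v=0 .$$
By \eqref{Lp}, we have $C^{-1}\le c\le1$, and the density $\ho_v^n/\ho^n$ is bounded in $L^{n+1}$. So Yau's $C^0$-estimate, recalled in the appendix, gives $v\ge-C$.

For $0\le t\le\tau$, set
$$\psi=\Big(1-\frac t\tau\Big)\phi_0+tv+b(t),\qquad b(t)=\int_0^te^{t-s}\log(cs^n)\,ds .$$
Then
$$\ho_\psi=\Big(1-\frac t\tau\Big)\omega+t\,\ho_v+\Big(\frac t\tau-t\Big)\ho\ \ge\ t\,\ho_v .$$
Since $\phi_0,v\le0$, we also have $\psi\ge\phi_0/\tau+v+b$. Hence, for $t>0$,
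$$\log\frac{\ho_\psi^n}{\ho^n}+\psi-h_{\ho}\ \ge\ \log(ct^n)-\frac{\phi_0}\tau+v+b\ =\ \dot\psi .$$
So $\psi$ is a subsolution of \eqref{ma} with initial value $\phi_0$. The function $\Lambda(e^t-1)$ is a supersolution. Therefore
$$-C\tau|\log\tau|\le\tau v+b(\tau)\le\phi(\tau)\le\Lambda(e^\tau-1).$$
It suffices to choose first $\tau$ and then $\delta$.
\end{proof}

\section{Proof of Proposition \ref{prop-stab}}

Stability of the flow in stronger topologies is known (cf. \cite{Zh}, \cite{SuW}). We give a direct argument, by the usual linearization near a manifold of fixed points. In this section $\ho=\KE$, so $h_{\ho}=0$, and $g$, $\Delta$ and all norms refer to $\KE$.

Let $\eta=\osc(\omega,\KE)\le1$, and normalize $\max\phi_0=0$. Then $|\phi(t)|\le e^t\eta$. We can write \eqref{ma} as the linear equation
$$\dot\phi=a^{i\bar j}\phi_{i\bar j}+\phi,\qquad(a^{i\bar j})=\int_0^1(g_{i\bar j}+s\phi_{i\bar j})^{-1}ds .$$
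By Lemma \ref{lem-smooth}, it is uniformly parabolic on $[\frac12,T]$, with coefficients bounded in every $C^k$. So the Schauder estimates give
\begin{equation}\label{schauder}
\|\phi(t)\|_{C^k}\le C_{k,T}\,\eta,\qquad1\le t\le T .
\end{equation}

\begin{lem}\label{lem-half}
There are $T\ge2$, $\epsilon\in(0,1]$ and $C$, depending only on $\KE$, with the following property. If $\eta=\osc(\omega,\KE)\le\epsilon$, then there is a real holomorphic vector field $X$ with $|X|\le C\eta$ and
$$\osc\big(\omega(T),(\exp X)^*\KE\big)\le\eta/2 .$$
\end{lem}

\begin{proof}
Let $T\ge2$. Constants without the subscript $T$ do not depend on it. By \eqref{schauder}, we have $|\dot\phi-\Delta\phi-\phi|\le C_T\eta^2$ on $[1,T]$. The maximum principle then gives
$$\big|\phi(T)-e^{(T-1)(\Delta+1)}\phi(1)\big|\le C_T\eta^2 .$$
By Lemma \ref{lem-poin}, the eigenvalues of $-\Delta$ other than $0$ and $1$ are at least $1+\beta$ for some $\beta>0$. Let $\theta$ be the $L^2$-projection of $\phi(1)$ to the finite dimensional space $\ker(\Delta+1)$, which may be zero. Since $|\phi(1)|\le e\eta$, we have $\|\theta\|_{C^1}\le C\eta$. The heat operator at time one is bounded from $L^2$ to $C^0$, so the eigenfunction expansion yields
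$$\big|e^{(T-1)(\Delta+1)}\phi(1)-\theta-\text{const.}\big|\le Ce^{-\beta T}\eta .$$
Again by Lemma \ref{lem-poin}, the field $X=\text{Re}\,(g^{i\bar j}\theta_{\bar j}\partial_i)$ is real holomorphic. It satisfies $\mathcal L_X\KE=\ddb\theta$. So $(\exp X)^*\KE$ has the potential $\int_0^1\theta\circ\exp(sX)\,ds$, which differs from $\theta$ by at most $C\eta^2$. Altogether,
$$\osc\big(\omega(T),(\exp X)^*\KE\big)\le(Ce^{-\beta T}+C_T\eta)\,\eta .$$
Choose $T$ with $Ce^{-\beta T}\le\frac14$, and then $\epsilon$ with $C_T\epsilon\le\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stab}]
Take $T,\epsilon$ from Lemma \ref{lem-half}, and then $\delta,\tau$ from Proposition \ref{prop-eps}. Suppose that $d(\omega,\Orb)\le\delta$. Then $d(\omega,\sigma_0^*\KE)\le2\delta$ for some $\sigma_0\in\Aut_0(M,J)$. The flow commutes with automorphisms, so $\osc(\omega(\tau),\sigma_0^*\KE)\le\epsilon$.

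Put $t_j=\tau+jT$. Applying Lemma \ref{lem-half} successively to $(\sigma_j^{-1})^*\omega(t_j)$, we obtain automorphisms $\sigma_{j+1}=\exp X_j\circ\sigma_j$ with
$$|X_j|\le C2^{-j},\qquad\osc(\omega(t_j),\sigma_j^*\KE)\le2^{-j}\epsilon .$$
The sequence $\sigma_j$ is Cauchy for a right invariant Riemannian metric on the Lie group $\Aut_0(M,J)$, so it has a limit $\sigma$. By \eqref{comp},
$$\osc(\omega(t),\sigma_j^*\KE)\le e^T2^{-j}\qquad\text{for }t_j\le t\le t_{j+1}.$$
In particular $\osc(\sigma_{j+1}^*\KE,\sigma_j^*\KE)\le C2^{-j}$. Summing, we get
$$\osc(\omega(t),\sigma^*\KE)\le Ce^{-\gamma t}\qquad\text{for }t\ge\tau,$$
where $\gamma=T^{-1}\log2$ and $C$ depend only on $\KE$. Since $d\le\osc$, (b) holds for any $L\ge1$ with $Ce^{-\gamma L}\le\delta/2$. To get (a), apply \eqref{schauder} at time $1$ to the flow starting from $(\sigma^{-1})^*\omega(t)$, for $t$ large.
\end{proof}

\section{Proof of Theorem \ref{th-3}}

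\begin{proof}[Proof of Theorem \ref{th-3}]
Normalize $F(\KE)=0$. By \eqref{dF} and the connectedness of $\Aut_0(M,J)$, the functional $F$ vanishes on $\Orb$. Put $B=\osc(\omega,\KE)$, so that $F(\omega^s)\le B$ by \eqref{Flip}. Let $T>0$ be so large that
$$L\,\kappa(B/T)<\delta/2 .$$

Suppose that $d(\omega^s(T),\Orb)=\delta$ for some $s$. By Proposition \ref{prop-stab}(a), the flow $\omega^s(t)$ converges to an element of $\Orb$. As $F$ is nonincreasing along it, $F(\omega^s(T))\ge0$. Hence Proposition \ref{prop-H}(b) gives
$$H(\omega^s(T))\le B/T .$$
By Proposition \ref{prop-H}(c) and Proposition \ref{prop-stab}(b), we conclude that
$$\delta\le d\big(\omega^s(T),\omega^s(T+L)\big)+d\big(\omega^s(T+L),\Orb\big)\le L\,\kappa(B/T)+\frac\delta2<\delta,$$
which is absurd.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th-1}]
By Theorem \ref{th-3} and the intermediate value theorem, $d(\omega(T),\Orb)<\delta$. Now apply Proposition \ref{prop-stab}(a) to $\omega(T)$.
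\end{proof}

K\"ahler-Einstein metrics are fixed by the flow, and $F$ is nonincreasing along it. So we have also reproved the uniqueness theorem of Bando and Mabuchi \cite{BM} and the well-known lower bound for $F$.

\begin{cor}\label{cor-BM}
Every K\"ahler-Einstein metric in $\K$ belongs to $\Orb$, and $F\ge F(\KE)$ on $\K$.
\end{cor}

\section{Proof of Theorem \ref{th-2}}

From the hypothesis we only use that \emph{some sequence in $\K$ converges to $g_{KE}$ in the Cheeger-Gromov sense}.

Whenever $\omega_j\in\K$ converge in this sense, the pulled back complex structures are orthogonal and parallel. So they subconverge smoothly to a complex structure for which the limit metric is K\"ahler. The Ricci potentials solve $\Delta h=R-n$, where $R$ is the scalar curvature, so they converge smoothly to the Ricci potential of the limit. Thus $\|h_{\omega_j}\|_{C^0}\to0$ if the limit is Einstein. Conversely, if $H(\omega_j)\to0$, the limit is K\"ahler-Einstein by \eqref{pinsker}. We need the following case of the uniqueness theorem of Chen and Sun.

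\begin{theo}[\cite{CSu}]\label{th-CS}
Suppose that two K\"ahler-Einstein structures on $M$ are both $C^\infty$-limits of sequences of the form $(\Phi_j^*\omega_j,\Phi_j^*J)$, with $\omega_j\in\K$ and $\Phi_j$ diffeomorphisms. Then they are isomorphic.
\end{theo}

The orbit $\Orb$ is now replaced by
$$\Near=\{\omega_g\in\K~|~\|\Phi^*g-g_{KE}\|_{C^m}\le1/m\ \text{ for some diffeomorphism }\Phi\},$$
where $\omega_g$ is the K\"ahler form of $g$ and $m$ is a fixed large integer. These metrics have uniformly bounded geometry. Hence they have uniformly bounded Ricci potentials and holomorphic charts of uniform size (cf. \cite[Section 1]{TY}). So Section 4 applies to all $\ho\in\Near$ with the same $\Lambda$.

\begin{lem}\label{lem-gap}
There is a $\delta>0$ with the following property. If $d(\omega_j,\Near)\le\delta$ and $H(\omega_j)\to0$, then $\omega_j(2)$ converges to $g_{KE}$ in the Cheeger-Gromov sense, and $d(\omega_j,\Near)\to0$.
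\end{lem}

\begin{proof}
Take $\delta,\tau$ from Proposition \ref{prop-eps} with $\epsilon=1$. Then $\osc(\omega_j(\tau),\ho_j)\le1$ for some $\ho_j\in\Near$. By Lemma \ref{lem-smooth}, the metrics $\omega_j(2)$ have uniform bounds for the diameter, the curvature and all its derivatives. Their volume is fixed. By the Cheeger-Gromov compactness theorem, every subsequence has a convergent subsequence. Its limit is K\"ahler-Einstein because $H(\omega_j(2))\le H(\omega_j)\to0$, so it is isometric to $g_{KE}$ by Theorem \ref{th-CS}. This proves the first assertion. In particular $\omega_j(2)\in\Near$ for large $j$, and then $d(\omega_j,\Near)\le2\kappa(H(\omega_j))\to0$ by Proposition \ref{prop-H}(c).
\end{proof}

The next lemma takes the place of the inequality $F\ge0$ in Section 6. Its proof is the standard slope estimate for a convex functional.

\begin{lem}\label{lem-H0}
As $t\to\infty$, $H(\omega(t))\to0$ uniformly for $\omega$ in any $\osc$-bounded subset of $\K$.
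\end{lem}

\begin{proof}
Given $\epsilon\in(0,\frac12]$, choose $\ho\in\K$ with $|e^{h_{\ho}}-1|\le\epsilon$. For a K\"ahler potential $\phi$, let $\ell(\phi)$ be the infimum of the lengths $\int\!\int_M|\dot\psi_r|\,d\rho_{\ho_{\psi_r}}dr$ of piecewise smooth paths of K\"ahler potentials from $0$ to $\phi$. We use three facts about the weak geodesic $(u_r)_{0\le r\le1}$ from $0$ to $\phi$:
\begin{itemize}
\item it is of class $C^1$ on $[0,1]\times M$ \cite{Ch};
\item $\ell(\phi)=\int_M|\dot u_0|\,d\rho_{\ho}$ \cite[Theorem 1]{Da};
\item $F$ is convex along it, with initial slope at least $\int_M\dot u_0\,(d\mu_{\ho}-d\rho_{\ho})$ \cite{Be}.
\end{itemize}
Together they give
\begin{equation}\label{slope}
F(\ho_\phi)\ge F(\ho)-\epsilon\,\ell(\phi).
\end{equation}

Let $B=\osc(\omega,\ho)$ and $D=F(\omega)-F(\omega(t))$. Join $\ho$ to $\omega$ by a segment of length at most $B$, and continue along the flow with velocity $-h$. By $h_+\le e^h$ and \eqref{Fdot},
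$$\int_M|h|\,d\rho=2\int_Mh_+d\rho-\int_Mh\,d\rho\le2-\dot F .$$
So the whole path has length at most $B+2t+D$. Now \eqref{Flip} and \eqref{slope} give $D\le B+\epsilon(B+2t+D)$, whence $D\le3B+4\epsilon t$. By Proposition \ref{prop-H}(b), $H(\omega(t))\le3B/t+4\epsilon$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
By Lemma \ref{lem-gap}, there is an $\eta>0$ such that $d(\cdot,\Near)$ does not take the value $\delta$ on $\{H\le\eta\}$. Choose $\omega^0\in\Near$ with $H(\omega^0)\le\eta$. Given $\omega\in\K$, put $\omega^s=(1-s)\omega^0+s\,\omega$. By Lemma \ref{lem-H0}, there is a $T$ with $H(\omega^s(T))\le\eta$ for all $s\in[0,1]$. The three paths
$$\omega^0(t)\ \ (0\le t\le T),\qquad\omega^s(T)\ \ (0\le s\le1),\qquad\omega(t)\ \ (t\ge T)$$
join to form a $d$-continuous path which starts in $\Near$. By Proposition \ref{prop-H}(a), it lies in $\{H\le\eta\}$. Hence $d(\omega(t),\Near)<\delta$ for all $t\ge T$. Since $H(\omega(t))\to0$, Lemma \ref{lem-gap} shows that $\omega(t_j+2)$ converges to $g_{KE}$ for every sequence $t_j\to\infty$.
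\end{proof}

\section{Appendix}

Here we prove the estimate \eqref{Lp}. The argument is a small scale version of Tian's proof that the $\alpha$-invariant is positive \cite{Ti}. It rests on H\"ormander's lemma \cite[4.4.5]{Ho}, which we state in rescaled form: \emph{if $\psi$ is plurisubharmonic on $\{|z|<r\}\subset\mathbb C^n$, with $\psi(0)=0$ and $\psi<1$, then the integral of $e^{-\psi}$ over $\{|z|<r/2\}$ is at most $C_nr^{2n}$.} We keep the conventions of Section 4 and write $\mu=\mu_{\ho}$.

\begin{prop}\label{prop-int}
There is a constant $C$ such that for every $p\ge1$ there is a $\delta>0$ with the following property. If $\max\phi=0$ and $d(\ho_\phi,\ho)\le\delta$, then $\int_Me^{-p\phi}d\mu\le C$.
\end{prop}

\begin{proof}
The constants $C$ below do not depend on $p$. Put $u=\phi+\log\int_Me^{-\phi}d\mu$. By \eqref{mu}, $\int_M|e^{-u}-1|\,d\mu\le\delta$. If $\delta\le\frac14$, it follows that $\mu\{u\le1\}\ge\frac12$. Since $\Delta_{\ho}u\ge-n$, Green's formula gives $\int_M(\max u-u)\,d\mu\le C$. These two facts imply $\max u\le C$. Hence $|u|\le C|e^{-u}-1|$, and
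\begin{equation}\label{L1}
\int_M|u|\,d\mu\le C\delta .
\end{equation}

Let $r=(4p\Lambda)^{-1/2}$. In the chart \eqref{chart} centered at any point $x$, the function $u+\Lambda|z|^2$ is plurisubharmonic. By \eqref{L1} and the mean value inequality on $\{|z|<r\}$,
$$u(x)\le\Lambda r^2+Cr^{-2n}\delta\le\frac1{3p}$$
for small $\delta$. Let $G=\{u>-\frac1{3p}\}$. If $x\in G$, then $\psi=p(u-u(x)+\Lambda|z|^2)$ vanishes at $0$, and on $\{|z|<r\}$ it satisfies $\psi<1$ and $-pu\le1-\psi$. So H\"ormander's lemma gives
\begin{equation}\label{local}
\int_{\{|z|<r/2\}}e^{-pu}d\mu\le Cr^{2n}.
\end{equation}

The coordinate ball in \eqref{local} contains the geodesic ball of radius $2cr$ about $x$, for some $c=c(\Lambda)>0$. By taking a maximal $cr$-separated set, cover $M$ by at most $Cr^{-2n}$ geodesic balls of radius $cr$. Each has measure at least $C^{-1}r^{2n}$, whereas $\mu(M\setminus G)\le Cp\delta$ by \eqref{L1}. So for small $\delta$ each of them meets $G$, and therefore lies in a coordinate ball for which \eqref{local} holds. Summing, we get $\int_Me^{-pu}d\mu\le C$. Finally, $\phi=u-\max u\ge u-\frac1{3p}$.
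\end{proof}

In Proposition \ref{prop-eps} we also used Yau's $C^0$-estimate in the following form: \emph{if $\ho_v^n=f\ho^n$, $\max v=0$ and $\|f\|_{L^{n+1}}\le A$, then $v\ge-C(n,V,\Lambda,A)$.} This is what the usual Moser iteration gives. Indeed, for $w=1-v$ and $q\ge2$, integration by parts and H\"older's inequality yield
$$\int_M|\nabla w^{q/2}|^2\ho^n\le Cq\int_Mw^{q-1}(\ho_v^n-\ho^n)\le CqA\,\|w^q\|_{L^{(n+1)/n}} .$$
The exponent $\frac{n+1}n$ is smaller than the Sobolev exponent $\frac n{n-1}$. So iteration and interpolation bound $\max w$ by $C\|w\|_{L^1}$, which is bounded by Green's formula.

\end{document}
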